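\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\An}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\dist}[1]{\langle #1 \rangle}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{The eigenvalues of $T_2$ are almost never repeated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the second Fourier coefficient is injective on a set of density one among the Hecke eigenforms of level one and all weights. The main step is to show that the characteristic polynomials of $T_2$ in two weights $k<k'$ have at most $\min(k'-k,k^{3/4})(\log k')^{O(1)}$ roots in common.
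\end{abstract}

\maketitle

\section{Introduction}

By an eigenform we mean a normalized cuspidal Hecke eigenform $f$ of level one, and we write $a_n(f)$ for its Fourier coefficients. Ghitza \cite{Ghi} showed that two eigenforms of different weights differ in one of $a_2,a_3,a_4$, and it is expected that $a_2$ alone always determines $f$. Within a single weight this follows from work of Chenevier \cite{Che}. Across weights it is known only conditionally. Vilardi and Xue \cite{VX} derived it from the irreducibility of the characteristic polynomials of $T_2$, which is part of Maeda's conjecture; see \cite{XZ,CDN} for the analogues with $a_3$ and $a_4$.

Unconditional work on the problem has dealt with individual coefficients of these polynomials. Chiriac and Jorza \cite{CJ} proved that the trace never recurs among the nonzero spaces of cusp forms, and Clayton, Dai, Ni, Ross, Xue and Zummo \cite{CDN} did the same for the next coefficient. Such results show that the polynomials are distinct, but they leave room for two of them to share nearly all their roots.

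In this article we treat the roots themselves. We remove Maeda's conjecture for almost all of the $k/12+O(1)$ eigenforms of each weight $k$.

\begin{theorem}\label{main}
For all but $O(k/\log k)$ eigenforms $f$ of weight $k$, we have $a_2(f)\neq a_2(f')$ for every eigenform $f'\neq f$ of weight at most $k$. In particular, $f\mapsto a_2(f)$ is injective on a set of eigenforms of density one.
\end{theorem}

This follows from the fact that the polynomials in any two weights of comparable logarithmic size are almost coprime.

\begin{theorem}\label{gcd}
There is an absolute constant $C$ such that, for all even $k'>k\geq 12$, the number of eigenforms $f$ of weight $k$ for which $a_2(f)$ is an eigenvalue of $T_2$ in weight $k'$ is at most
$$C\min\left(k'-k,\;k^{3/4}\right)(\log k')^C.$$
\end{theorem}

The set counted in Theorem~\ref{gcd} is Galois stable. Hence there is a $c>0$ such that, if $k$ is large and $a_2(f)$ has degree greater than $k^{4/5}$, then $a_2$ distinguishes $f$ from every other eigenform of weight up to $\exp(k^c)$. We do not prove that $a_2$ determines every eigenform; that remains open.

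The proof has three steps. First, we factor the matrix of $U_2$ explicitly, as Buzzard and Calegari \cite{BC} did in weight zero. They observed that in other weights the factors are not integral. Second, we order the eigenvalues by valuation and interpolate them, in blocks, as $2$-adic analytic functions of their \emph{position} in this list, the weight being fixed. The denominators of the factorization become poles, and we show that the behavior at a pole detects the weight. Finally, in the spirit of Skolem's method, we bound the number of coincidences by counting the zeros of a resultant. The neighborhoods of our poles are analogous to the near-Steinberg ranges of \cite{LTXZ}, although we do not use the ghost conjecture of \cite{BP}.

\section{The factorization of the matrix of \texorpdfstring{$U_2$}{U2}}

It is easier to work with $U_2$ on $\mathcal S_k(\Gamma_0(2))$ than with $T_2$. Its eigenvalues are the roots of $X^2-a_2(f)X+2^{k-1}$, as $f$ runs over the eigenforms of weight $k$, together with copies of $\pm2^{k/2-1}$.

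Write $k=4m+2e$ with $e\in\{0,1\}$, and let $(\xi)_p=\xi(\xi+1)\cdots(\xi+p-1)$. For variables $n,y$ put $S=n+y$, $A=2n+y$ and $B=n+2y$. Define $r_0=1$ and
\begin{align*}
r_p(n,y)&=\frac{(B+3(1-e)p)\,(B+1)_{p-1}\,(n-p+1)_{2p}}{p!\,(y+\frac12)_p\,(S+1)_p}\qquad(p\geq1),\\
\gamma(n,y)&=\frac{4\,(A+e)_3\,(B+1-e)_3}{(2n+1)(2y+1)\,S(S+1)^2(S+2)},\\
g(n)&=\frac{2^{2m+e}\,\pi\,\Gamma(A+e)\Gamma(B+1-e)}{\Gamma(S)\Gamma(S+1)\Gamma(n+\frac12)\Gamma(y+\frac12)}\qquad(y=n-m).
\end{align*}
Then $g(n+1)/g(n)=\gamma(n,n-m)$, and $g(1)$ equals $8(3-2m)$ if $e=0$ and $16(3-m)$ if $e=1$. So for a positive integer $n$, the number $g(n)$ is a rational function of $m$, and we always evaluate it as such.

Let $\nu$ be a variable. For $i\in\Z$ put $n_i=\nu+i$, $y_i=\nu+i-m$ and $\gamma_i=\gamma(n_i,y_i)$. We define an upper triangular matrix $R$, a lower triangular matrix $L$ and a diagonal matrix $G$, all indexed by $\Z$ and rational in $\nu$ and $m$, by
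$$R_{i,i+p}=r_p(n_i,y_i),\qquad L_{i,i-p}=r_p(-y_i,-n_i),\qquad G_i=g(\nu+i)/g(\nu).$$
Thus $G_0=1$ and $G_{i+1}=\gamma_iG_i$. For a finite interval $I\subset\Z$ we set
$$P_I(\nu;x)=\det\,(xL-GR)_{I\times I}.$$

\begin{proposition}\label{factor}
There is a matrix $U=(U_{ij})_{i,j\geq1}$ with entries in $\Q[m]$ whose upper left block of size $m-1$ represents $U_2$ on $\mathcal S_k(\Gamma_0(2))$, and which satisfies, identically in $m$,
\begin{equation}\label{char}
\det\,(g(n)x-U)_{[1,N]\times[1,N]}=g(n)^NP_{[1-n,N-n]}(n;x)\qquad(n,N\geq1).
\end{equation}
Moreover, $(L^{-1})_{i+p,i}$ equals $r_p(y_i,n_i)$ with $e$ replaced by $1-e$.
\end{proposition}

We begin by computing $U$. Let
$$M_{ij}=\frac{\Gamma(i+j-m)}{\Gamma(2i-j+1)\,\Gamma(2j-i-m+1)}.$$
The determinant of this matrix is familiar from the enumeration of plane partitions; see \cite[\S3]{Kra}.

\begin{lemma}\label{matrix}
In a suitable basis, $U_2$ has the matrix
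$$U_{ij}=4^{i+j}(3i-m)^e\left(\tfrac32j-m\right)^{1-e}M_{ij},\qquad 1\leq i,j\leq m-1.$$
\end{lemma}

\begin{proof}
Put $t=\Delta(2\tau)/\Delta(\tau)$, $E=2E_2(2\tau)-E_2(\tau)$ and $F=\eta(\tau)^{16}/\eta(2\tau)^8$. We use the basis $E^eF^m(64t)^j$, $1\leq j\leq m-1$. With $w=\theta_3^4/\theta_4^4$, the classical identities between theta constants give
$$w=1+16\sqrt t\,w^{1/2},\quad t(\tau/2)=\sqrt t\,w^{3/2},\quad F(\tau/2)=\frac Fw,\quad E(\tau/2)=\frac{2(2w-1)}{w+1}E.$$
Hence $U_2(E^eF^mt^j)/(E^eF^m)$ is the even part, in $\sqrt t$, of $t^{j/2}w^\kappa\left(\frac{2(2w-1)}{w+1}\right)^e$, where $\kappa=\frac32j-m$. By Lagrange inversion, the coefficients of $(16\sqrt t)^r$ in $w^\kappa$ and in $\frac{2w}{w+1}w^\kappa$ are
$$\frac{\kappa}{\kappa+r/2}\binom{\kappa+r/2}{r}\quad\text{and}\quad\binom{\kappa+r/2}{r}.$$
Take $r=2i-j$. The first expression becomes $\kappa M_{ij}$, which settles the case $e=0$. For $e=1$ we obtain $2\binom{i+j-m}{r}-\binom{i+j-m-1}{r}=(3i-m)M_{ij}$.
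\end{proof}

\begin{proof}[Proof of Proposition~\ref{factor}]
Define $U_{ij}$ for all $i,j\geq1$ by the formula of Lemma~\ref{matrix}. Let $c=-m$ be an indeterminate, $z_i=(2i+c)^2$ and $Z=\diag(z_i)$. Consider the following lower bidiagonal matrices.
\begin{center}
\begin{tabular}{c|cccc}
entry&$C_0$&$C_1$&$C_0'$&$C_1'$\\ \hline
$(i,i)$&$2i-1$&$(2i-1)z_i$&$2i+2c-1$&$(2i+2c-1)z_i$\\
$(i+1,i)$&$2(i+c+1)$&$2(i+c+1)i^2$&$2(i+1)$&$2(i+1)(i+c)^2$
\end{tabular}
\end{center}
We claim that $C_1M(C_0')^{T}=C_0M(C_1')^{T}$. Put $r=2i-j$ and $s=2j-i+c$. After removing a common factor, the entry $(i+1,j+1)$ of the difference is
\begin{multline*}
2(2i+1)(2j+2c+1)(i-j)(r+s+1)_2+(2i+1)(j+1)(2i+j+2c+2)(s)_2\\
-(i+c+1)(2j+2c+1)(i+2j+c+2)(r)_2+2(i+c+1)(j+1)(i-j-c)(r+1)(s+1).
\end{multline*}
This is a cubic in $c$ with leading coefficient zero. It vanishes when one of $2j+2c+1$, $i+c+1$, $s+1$ does, so it is zero. The first row and column cause no trouble: $M_{0j}=0$ for $j\geq1$, the second and fourth terms cancel if $j=0$, and the first term vanishes if $i=j=0$.

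Let $Y$ and $Y'$ be the lower unitriangular matrices with $C_1Y=C_0YZ$ and $C_1'Y'=C_0'Y'Z$. The claim says that $Y^{-1}M(Y')^{-T}$ commutes with $Z$, so this matrix is diagonal. The columns of $Y$ and $Y'$ and the rows of $Y^{-1}C_0^{-1}$ satisfy two-term recurrences. Solving them gives, with $y=n+c$ and $p\geq1$,
\begin{gather*}
4^pY_{n+p,n}=\frac{(A)_p(y-p+1)_{2p}}{p!\,(n+\frac12)_p(S+1)_p},\qquad
4^pY'_{n+p,n}=\frac{(B)_p(n-p+1)_{2p}}{p!\,(y+\frac12)_p(S+1)_p},\\
4^p(Y^{-1})_{n,n-p}=(-1)^p\frac{(A-3p)(A-p+1)_{p-1}(y-p)_{2p}}{p!\,(n-p+\frac12)_p(S-p)_p}.
\end{gather*}
Now $U=\Delta_1M\Delta_2$, where $\Delta_1=\diag(4^i(3i-m)^e)$ and $\Delta_2=\diag(4^j(\frac32j-m)^{1-e})$. For $\nu=0$ and positive indices, the formulas above show that $L=\Delta_1Y^{-1}\Delta_1^{-1}$ and $R=\Delta_2^{-1}(Y')^{T}\Delta_2$. They also give the stated formula for $L^{-1}$, which extends to all $\nu$ as an identity of rational functions.

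It follows that $LU$ is a diagonal matrix times $R$. Since $U_{i,2i}=64^i$ and $U_{l,2i}=0$ for $l<i$, the $i$th diagonal entry is $64^i/r_i(i,i-m)$. This equals $g(i)$ by the duplication formula. Taking determinants proves \eqref{char}.
\end{proof}

\section{The 2-adic valuations of the roots of \texorpdfstring{$P_I$}{P\_I}}

In this section we locate a break in the Newton polygon of $P_I$. Fix an embedding $\overline\Q\subset\C_2$, and let $v$ be the valuation with $v(2)=1$. Congruence modulo $2^T$ means that the difference has valuation at least $T$. We write $\xi_+=\max(\xi,0)$ for real $\xi$.

If $m$ is even put $s=0$. If $m$ is odd let $s\in\{1,2\}$ satisfy $2^s\equiv m+2e+1\pmod4$. Put $\theta=3$ if $s=1$ and $\theta=1$ otherwise, and set
$$\nu_0=\tfrac12\left(\tfrac{2^s}3+m-1\right)\in\Z_2,\qquad\sigma=2\nu-m+1.$$
Let $I$ be an interval containing $0$ and $1$. We call $\nu\in\C_2$ \emph{good} for $I$ if $v(\nu-\nu_0)\geq20$ and
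$$v(\sigma+b)\leq20+|b|/100\quad\text{for all integers }b\in[2\min I-1,\,2\max I-1].$$
Finally, put $N_i=-G_i$ for $i\leq0$ and $N_i=x$ for $i\geq1$, and let
$$\Theta_I(\nu;x)=P_I(\nu;x)\Big/\prod_{i\in I}N_i.$$

\begin{proposition}\label{vertex}
Suppose that $\nu$ is good for $I$ and $v(x)=\theta$. Then $\Theta_I\equiv1\pmod2$, and $\Theta_I\equiv\Theta_{I_0}\pmod{2^{W/10}}$ for every interval $I_0$ with $[-W,W]\subset I_0\subset I$, $W\geq1$. The same holds if $m$ is replaced by $m+\eta$, with $v(\eta)\geq21$, in the matrices and in $\sigma$.
\end{proposition}

The proof rests on a rescaling of the basis. Put $\chi(b)=(v(\sigma+b)-3)_+$ if $s=0$, and $\chi(b)=(v(\sigma+b)-2)_+$ otherwise. Since $\sigma\equiv2^s/3\pmod{2^{21}}$, we have $\chi(0)=\chi(\pm1)=0$. Let $\Psi(i)$ be the sum of $\chi(b)$ over $b$ between $0$ and $2i-1$ inclusive. Then $\Theta_I$ is the determinant of the matrix
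$$\M_{ij}=2^{\Psi(i)-\Psi(j)}\,(xL_{ij}-G_iR_{ij})/N_i.$$
The two \emph{sides} of $I$ are $i\leq0$ and $i\geq1$. We put $d_i=-i$ on the first and $d_i=i-1$ on the second. A pair $(i,j)$ is \emph{inward} if $i$ and $j$ are on the same side and $d_j<d_i$.

\begin{lemma}\label{entries}
Under the hypotheses of Proposition~\ref{vertex}, we have $v(\M_{ij})\geq0$ if $(i,j)$ is inward, and $v(\M_{ij}-\delta_{ij})\geq\max(1,d_j/10)$ otherwise. Moreover, $v(N_i)=\min(v(x),v(G_i))$, and $\Psi(j)-\Psi(i)\leq|i-j|+\max\chi(b)$, with $b$ in the range above.
\end{lemma}

\begin{proof}
We use two elementary facts. If $\xi$ is congruent to an integer modulo $2^{20}$, then $v((\xi)_p)\geq v(p!)-\floor{p/2^{20}}$. If $b_0$ maximizes $v(\xi+b)$ over a set of integers, then
\begin{equation}\label{ultra}
v(\xi+b)\leq v(b-b_0)\quad\text{for every other $b$ in the set.}
\end{equation}

The product $(B+3(1-e)p)(B+1)_{p-1}$ equals $(B)_p$ or $(B+1)_p+2p(B+1)_{p-1}$, and $v((y+\frac12)_p)=-p$. Therefore
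$$v(r_p)\geq2p+v(p!)-v((S+1)_p)-\floor{p/1000}.$$
By \eqref{ultra}, $v((S+1)_p)-v(p!)$ is at most the largest valuation of a factor of $(S+1)_p$. If $s=0$ then $S$ is even, and this bound improves by one for $p\geq2$. So an entry $(i,j)$ of $R$ or $L$ with $|i-j|=p\geq1$ has valuation at least
\begin{equation}\label{rp}
2(p-1)-\floor{p/1000}-\sum\chi(b),
\end{equation}
where $b$ runs from $2i-1$ (excluded) to $i+j-1$. This proves the claim for inward pairs.

Next consider $\gamma_i$, whose denominator is a unit times $(\sigma+2i-1)(\sigma+2i)^2(\sigma+2i+1)$. If $s=0$, exactly one of $A+e$ and $B+1-e$ is even. If $s\neq0$, both have the parity of $i$, by the choice of $s$. Three consecutive integers have a product divisible by $2$, and by $8$ if the first is even. Hence
$$v(\gamma_i)\geq\begin{cases}
2-\chi(2i-1)-\chi(2i+1)&\text{if }s=0,\\
6\ \ (i\text{ even}),\quad-2\chi(2i)\ \ (i\text{ odd})&\text{if }s=1,\\
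4-2\chi(2i)\ \ (i\text{ even}),\quad2\ \ (i\text{ odd})&\text{if }s=2.
\end{cases}$$
Summing, we find that $v(G_i/x)$ for $i\geq1$, and $v(x/G_i)$ for $i\leq0$, are at least $\beta(d_i)-2\Psi(i)$, with $\beta$ as in the table. The last column is computed from $v(\sigma+b)=v(3b+2^s)$.
\begin{center}
\begin{tabular}{ccll}
$s$&side&$\beta(d)$&$\Psi$ for $d=1,\dots,6$\\ \hline
0&$i\geq1$&$2d+1$&$0,1,1,1,1,1$\\
0&$i\leq0$&$2d+1$&$0,0,0,0,2,2$\\
1&$i\geq1$&$\max(3,2d+1)$&$1,1,1,1,4,4$\\
1&$i\leq0$&$\max(3,2d+1)$&$0,0,2,2,2,2$\\
2&$i\geq1$&$2d+3$&$0,2,2,2,2,3$\\
2&$i\leq0$&$2d+1$&$0,1,1,1,1,4$
\end{tabular}
\end{center}

Suppose that $i,j$ are on the same side and $d=d_j\geq d_i$. The increments of $\beta$ lie in $[0,2]$, so \eqref{rp} gives
$$v(\M_{ij}-\delta_{ij})\geq\beta((d-1)_+)-2\Psi(j)-\floor{d/1000}.$$
For $d\leq6$ this is at least $1$ by the table. For $d\geq7$, \eqref{ultra} gives $\Psi(j)\leq\chi_{\max}+(d-1)/2$, where $\chi_{\max}$ is the largest term of $\Psi(j)$. The valuation is then at least $d-2\chi_{\max}-\floor{d/1000}$. Here $\chi_{\max}\leq\floor{\log_2(3d+2)}-1$ if $d<2^{18}$, and $\chi_{\max}\leq20+d/50$ always. In both ranges we obtain at least $\max(1,d/10)$. The same estimates show that $\Psi(j)\leq d_j$ for all $j$, and they give the last two assertions of the lemma.

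Finally, let $i,j$ be on opposite sides, so that $p=d_i+d_j+1$. The sum in \eqref{rp} is at most $\Psi(i)+\floor{d_j/2}$. Thus $v(\M_{ij})\geq2d_i+\lceil d_j/2\rceil-\floor{p/1000}$, which suffices if $p\geq2$. If $p=1$, the valuation is at least $2-s$ plus that of the first factor of $r_1$, and this factor is even when $s=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vertex}]
Order the indices by $d_i$. By Lemma~\ref{entries}, $\M$ is unitriangular modulo $2$. Modulo $2^{W/10}$, the entries with $i\in I_0$ and $j\notin I_0$ vanish, and the block indexed by $I\setminus I_0$ is unitriangular.
\end{proof}

\section{The 2-adic interpolation of the eigenvalues of \texorpdfstring{$U_2$}{U2}}\label{interp}

We now cut the spectrum into blocks that vary analytically with $\nu$. Let $K\geq k$ be large, and put
$$\Lambda=\lceil\log_2(10K)\rceil,\qquad D=2^u\in[\Lambda^4,2\Lambda^4),\qquad\D=\{\nu\in\C_2:v(\nu-\nu_0)\geq u-\tfrac12\},$$
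with $u\in\Z$. The integers in $\D$ form a residue class modulo $D$. All implied constants are absolute. We will often use that a product of $p$ consecutive nonzero integers of size at most $10K$ has valuation $p+O(\Lambda)$.

Let $[0,D+1]\subset I\subset[-K,K]$. We obtain an affinoid $\Omega_I$ by removing from $\D$ the disjoint \emph{holes}
$$v(\nu-a)>|m-2a|/500,\qquad a\in\Z\cap\D,\quad\min I\leq m/2-a\leq\max I.$$
For $\nu\in\Omega_I$, the point $\nu$ is good for $I$ and $\nu+D$ is good for $I-D$. To see this, write $\sigma+b=2(\nu-a)$, so that $m-2a=b+1$. If $a\notin\D$, then $v(\sigma+b)=v(3b+2^s)$, which is small enough. If $a\in\D$, then $2D$ divides $3b+2^s$. In that case $|m-2a|\geq D/2$, and both $|b|$ and $|b-2D|$ are at least $|m-2a|/5$.

Let $\An$ be the annulus $\theta\leq v(x)\leq\theta+v(G_D)$. Proposition~\ref{vertex} applies on both of its boundary circles: on the outer one to $\Theta_I(\nu;x)$, and on the inner one to
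\begin{equation}\label{inner}
\Theta_{I-D}(\nu+D;x/G_D)=\Theta_I(\nu;x)\prod_{i=1}^D(-x/G_i).
\end{equation}
By Hensel's lemma over the ring of analytic functions on $\Omega_I$ bounded by $1$, the roots of $P_I$ inside either circle are those of a monic polynomial over this ring. The quotient of these two polynomials is a monic polynomial $Q_I(\nu;x)$ of degree $D$ over the same ring. Away from the finitely many $\nu$ where some $\gamma_i$ vanishes, its roots are the roots of $P_I$ in $\An$, and
\begin{equation}\label{QTheta}
v(\Theta_I(\nu;x))=v(Q_I(\nu;x)/x^D)\qquad(x\in\An).
\end{equation}

\begin{proposition}\label{blocks}
Let $I\supset[-W,W+D]$, and let $n\in\Z\cap\D$ satisfy $n+I\subset[1,m/3-1]$. Then $n\in\Omega_I$ and $v(g(n))=4n+O(\Lambda)$. Counted with multiplicity, exactly $D$ eigenvalues $\alpha$ of $U_2$ satisfy
$$\theta+v(g(n))\leq v(\alpha)\leq\theta+v(g(n+D)),$$
and for them both inequalities are strict. Each $\alpha/g(n)$ is congruent to a root of $Q_I(n;x)$ modulo $2^{W/(10D)-O(D)}$.
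\end{proposition}

We call these eigenvalues the \emph{block at $n$}.

\begin{proof}
The center $a$ of a hole is different from $n$, so $v(n-a)\leq\Lambda$ and $n\in\Omega_I$. No linear factor of $\gamma(i,i-m)$ vanishes for $1\leq i\leq m/3-2$, so $v(g(i))=4i+O(\Lambda)$ for $1\leq i\leq m/3-1$.

Let $I_1=[1-n,m-1-n]$, and replace $m$ by $m+\eta$ in the matrices. On the circle $v(\eta)=\Lambda+21$, we have $v(\sigma+b)=v(3b+2^s)$ for $|b|<D/2$, and $v(\sigma+b)\leq\Lambda+21$ for all relevant $b$. So $n$ is good for $I_1$, and likewise $n+D$ for $I_1-D$. Hence $\Theta_{I_1}\equiv1\pmod2$ and $\Theta_{I_1}\equiv\Theta_I\pmod{2^{W/10}}$ on the outer circle of $\An$, and the same holds on the inner circle after the rescaling \eqref{inner}.

By \eqref{char}, all of these functions are analytic on the disc $v(\eta)\geq\Lambda+21$. The maximum principle therefore extends the congruences to $\eta=0$. The congruences modulo $2$ give the number of eigenvalues. The factor in \eqref{inner} has valuation $O(D^2)$, so the other congruences hold modulo $2^{W/10-O(D^2)}$ on all of $\An$. By \eqref{QTheta}, $v(Q_I(n;\alpha/g(n)))\geq W/10-O(D^2)$, which gives the last claim.
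\end{proof}

\section{The behavior of \texorpdfstring{$Q_I$}{Q\_I} near a pole}

In this section we continue $Q_I$ deep into one hole and find the leading singular term of its roots.

\begin{proposition}\label{pole}
Let $a\in\Z\cap\D$ and $h=m-2a$. Suppose that $D^4/2\leq h\leq W\leq m/100$ with $W\in\Z$, and let $I=[-W,W+h]$.
\begin{enumerate}[(i)]
\item The coefficients of $Q_I$ remain analytic and bounded by $1$ if the hole at $a$ is shrunk to $v(\nu-a)>2h-D^2/2$.
\item There is a finite set $\mathcal X$ of numbers of valuation $O(D)$ with the following property. If $D^4/2\leq v(\nu-a)\leq2h-D^2/2$ and $z=G_h(\nu)$, then $v(z)=4h-2v(\nu-a)+O(\Lambda)$, and every root $x$ of $Q_I(\nu;x)$ satisfies
$$x+z/x\equiv X\pmod{2^{4D^2}}\quad\text{for some }X\in\mathcal X.$$
\end{enumerate}
\end{proposition}

For the rest of the section assume that $D\leq v(\nu-a)\leq2h-D^2/2$. Put $\varepsilon=2(\nu-a)$, $\rho=v(\varepsilon)$ and $i^*=h-i$. We write $\approx$ when a ratio is congruent to $1$ modulo $2^{\rho-O(\Lambda)}$.

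At the index $i\in I$ we have $S=2i-h+\varepsilon$. At $\nu=a$, the integers $n_i$ and $A$ are close to $m/2$, while $y_i$ and $B$ are close to $-m/2$. So every linear factor in our formulas is either $\pm\varepsilon$, or $\approx$ to its nonzero value at $a$. The factor $\varepsilon$ occurs in $R$ and $L$ only in the denominators of $R_{i,j^*}$ and $L_{i^*,j}$ with $j\leq i<h/2$. We call these entries \emph{polar}. A nonzero entry $(i,j)$ has valuation $2|i-j|+O(\Lambda)$, less $\rho$ if it is polar. Similarly $v(G_i)=4i+O(\Lambda)$, less $\rho$ if $i=h/2$ and less $2\rho$ if $i>h/2$.

The definitions give $L_{ij}(\nu)=R_{i^*j^*}(2a-\nu)$. Hence $L_{ij}\approx-R_{i^*j^*}$ for polar entries, and $L_{ij}\approx R_{i^*j^*}$ for the others. Put $\mu=R_{0,h}$, so that $v(\mu)=2h-\rho+O(\Lambda)\geq D^2/2-O(\Lambda)$.

\begin{lemma}\label{mirror}
For $j\leq i<h/2$ in $I$ we have
$$R_{i,j^*}\approx R_{i,i^*}R_{i^*,j^*},\qquad G_iR_{i,i^*}\approx\mu,\qquad G_iG_{i^*}\approx-\mu^2.$$
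\end{lemma}

\begin{proof}
Let $(n,y)$ be the value of $(n_i,y_i)$ at $\nu=a$. The value at the index $i^*$ is then $(-y,-n)$, and $p=i^*-i=-S$. With $q=i-j$, we find
$$\frac{R_{i,j^*}}{R_{i,i^*}}\approx\frac{A-3(1-e)q}{A}\cdot\frac{(y)_q\,(A-q+1)_q\,(1-y)_q}{(1-S)_q\,(\frac12-n)_q\,q!}=r_q(-y,-n).$$
This is the first relation. Next,
$$\varepsilon R_{i,i^*}\approx\pm\frac{(B+1-e)_{p-1+e}\,(A+e)_{2p+1-e}}{p!\,(p-1)!\,(y+\frac12)_p},$$
with a sign independent of $i$. Replacing $i$ by $i+1$ divides the right-hand side by $\gamma(n,y)$, and the second relation follows.

Since $\gamma(-y-1,-n-1)=\gamma(n,y)$, the product $G_iG_{i^*}$ is independent of $i$ up to $\approx$. We may therefore take $p\in\{1,2\}$ in the third relation. Substituting $y=-n-p$ then gives
$$-\frac{G_{i^*}}{G_i}\approx\left(\frac{2\,(A+e)_{3p}}{2^p(n+\frac12)_p\,\varepsilon}\right)^2\approx R_{i,i^*}^2,$$
as required.
\end{proof}

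\begin{proof}[Proof of Proposition~\ref{pole}]
Split $I$ into $I_-=\{i<h/2\}$ and $I_+=\{i\geq h/2\}$, and denote the blocks of our matrices by the corresponding subscripts. Let $J$ be the $I_+\times I_-$ matrix with $J_{i^*,i}=1$ and all other entries zero. Put $\dist i=|i-h/2|$, and write $\E$ for any matrix satisfying
$$v(\E_{ij})\geq|\dist i-\dist j|+\min(h,\dist i+\dist j)-O(D).$$
This class is closed under products. It is also stable under multiplication by $J$, $J^T$, $L_-$ and $L_+^{-1}$, whose entries have valuation at least $2|\dist i-\dist j|-O(\Lambda)$. For $L_+^{-1}$ we use here the last part of Proposition~\ref{factor}. Lemma~\ref{mirror} and the valuations listed before it give
\begin{align*}
R_{-+}&=\mu G_-^{-1}L_-J^T+\E,&G_+R_+&=-\mu^2JG_-^{-1}L_-J^T+\mu\E,\\
L_{+-}&=-\mu JG_-^{-1}L_-+\E,&\mu L_+J&=\mu JR_-+\E.
\end{align*}

Let $x\in\An$, so that $v(x)=O(D)$, and put $\tilde x=x-\mu^2/x$. Then $\tilde x/x\equiv1\pmod2$. The four relations yield
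$$\begin{pmatrix}1&0\\\mu JG_-^{-1}&1\end{pmatrix}(xL-GR)\begin{pmatrix}1&0\\\frac\mu xJ&1\end{pmatrix}
=\begin{pmatrix}\tilde xL_--G_-R_-+G_-\E&-\mu L_-J^T+G_-\E\\\E&xL_+(1+\mu\E)\end{pmatrix}.$$
Since $v(\mu)$ is much larger than $D$, the matrix $1+\mu\E$ has determinant $\equiv1\pmod2$ and an inverse of the same form. Taking the Schur complement, we get
\begin{equation}\label{schur}
P_I(\nu;x)=x^{|I_+|}\det(1+\mu\E)\,\det\left(\tilde xL_--G_-R_-+\mu\E+G_-\E\right).
\end{equation}

The affinoid $\Omega_{I_-}$ has no hole at $a$, so it contains the disc $v(\nu-a)\geq D$. Let $x$ lie on either boundary circle of $\An$, and rescale the last matrix in \eqref{schur} as in Lemma~\ref{entries}, applied to $I_-$ and $\tilde x$. In this range $\chi\leq\Lambda$. The entry $(i,j)$ of the error $\mu\E+G_-\E$ then has valuation at least
$$\min(h,\dist i)+\min(v(\mu),v(G_i))-\min(v(x),v(G_i))-O(D).$$
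This is at least $h/5$ if $i\leq h/4$, and at least $D^2/2-O(D)$ otherwise. So the rescaled matrix is still unitriangular modulo $2$. The congruences used to construct $Q_I$ therefore hold on the enlarged domain, which proves (i).

Let $I_0=[-W,h/4]$. Modulo $2^{h/50}$, the entries of the rescaled matrix with $i\in I_0$ and $j\notin I_0$ vanish, so its determinant splits. Thus, on each boundary circle and after dividing by the corresponding normalizing factor,
$$P_I(\nu;x)\equiv w(x)\,x^{|I|-|I_0|}P_{I_0}(\nu;\tilde x)\pmod{2^{h/50}}.$$
Here $w(x)x^{|I|-|I_0|}$ is the product of the first two factors of \eqref{schur} and the principal minor of the third on $I_-\setminus I_0$. The function $w$ is analytic on $\An$ and $\equiv1\pmod2$ on both circles, so it has valuation zero on $\An$.

By the maximum principle and \eqref{QTheta}, a root $x$ of $Q_I(\nu;x)$ satisfies $v(Q_{I_0}(\nu;\tilde x))\geq h/50-O(D^2)$. The coefficients of $Q_{I_0}$ are bounded by $1$ on the disc $v(\nu-a)\geq D$, so they are congruent to their values at $a$ modulo $2^{v(\nu-a)-D}$. If $v(\nu-a)\geq D^4/2$, it follows that $\tilde x$ is congruent to a root of $Q_{I_0}(a;x)$ modulo $2^{D^3/200}$. We let $\mathcal X$ be the set of these roots. Since $z\approx-\mu^2$, this proves (ii).
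\end{proof}

\section{Repeated eigenvalues in nearby weights}

Let $N(k,k')$ be the number estimated in Theorem~\ref{gcd}. From now on $K=k'$, which we may assume to be large, and a prime marks the objects attached to the weight $k'$. The goal of this section is the following bound, from which we will deduce Theorem~\ref{main}.

\begin{proposition}\label{near}
We have $N(k,k')\ll(k'-k)D^{11}$.
\end{proposition}

We count zeros with a combination of Jensen's formula and Harnack's inequality on the $2$-adic line (see \cite{BR} for the general theory).

\begin{lemma}\label{zeros}
Let $\mathcal A$ and $\mathcal N$ be disjoint sets of integers in $\D\cap[-5K,5K]$. Let $\Omega$ be the complement in $\D$ of the discs $v(\nu-a)>\ell_a$, $a\in\mathcal A$, where the $\ell_a$ are rational numbers greater than $\Lambda$ with
\begin{equation}\label{sparse}
\sum_{a\in\mathcal A}\frac1{\ell_a-\Lambda}\leq\frac1{100\Lambda^2}.
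\end{equation}
Let $\Phi$ be analytic and bounded by $1$ on $\Omega$. Fix $a_1\in\mathcal A$, put $\ell=\ell_{a_1}$, and suppose that $v(\Phi(\omega))\leq T$ for some $\omega$ with $v(\omega-a_1)=\ell-1$. If $v(\Phi(n))>8\Lambda\ell T$ for all $n\in\mathcal N$, then $|\mathcal N|\leq6\ell T$.
\end{lemma}

\begin{proof}
On $\Omega$, the function $\Phi$ has the same absolute value as a rational function whose poles in $\D$ lie in $\mathcal A$; see \cite[Chapter 2]{FvdP}. We replace $\Phi$ by this function. Let $V(c,r)$ be its valuation at a generic point of the circle $v(\nu-c)=r$. This is piecewise linear in $r$, and its right derivative is the number of zeros minus the number of poles in the disc $v(\nu-c)>r$.

Let $s_a$ be this derivative for $c=a\in\mathcal A$ and $r=\Lambda$. Put $Z^-=\sum(-s_a)_+$. Let $Z^+$ be $\sum(s_a)_+$ plus the number of zeros in $v(\nu-\nu_0)\geq u$ that lie outside the discs $v(\nu-a)>\Lambda$. With $V_0=V(\nu_0,u)$, every integer $c\in\D$ satisfies
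\begin{equation}\label{V}
V_0-\Lambda Z^-\leq V(c,\Lambda)\leq V_0+\Lambda Z^+.
\end{equation}
Since $V(\nu_0,u-\frac12)\geq0$, we also have $Z^+-Z^-\leq2V_0$.

On $[\Lambda,\ell_a]$ the function $V(a,r)$ is concave and nonnegative, so $-s_a\leq V(a,\Lambda)/(\ell_a-\Lambda)$. Summing over $a$ gives
$$100\Lambda^2Z^-\leq V_0+\Lambda(2V_0+Z^-).$$
Hence $Z^-\leq V_0/(2\Lambda)$ and $Z^+\leq3V_0$. By \eqref{V} and concavity,
$$T\geq V(a_1,\ell-1)\geq V(a_1,\Lambda)/\ell\geq V_0/(2\ell).$$
For $n\in\mathcal N$ we now have $V(n,\Lambda)\leq4\Lambda V_0<v(\Phi(n))$, so the disc $v(\nu-n)>\Lambda$ contains a zero. These discs are disjoint from one another and from those around $\mathcal A$. Therefore $|\mathcal N|\leq Z^+\leq6\ell T$.
\end{proof}

We next translate the problem into one about blocks. Let $W$ be an integer with $D^{11}\leq W\leq m/100$. The blocks at the integers $n\in\D\cap[3W,m/3-3W]$ contain $m/3-O(W)$ eigenvalues $\alpha$. They all satisfy $v(\alpha)\leq2k/5$, so each is the root of smaller valuation of $X^2-a_2(f)X+2^{k-1}$ for an eigenform $f$. This accounts for all but $O(W)$ eigenforms. Call $n$ \emph{exceptional} if, for some $f$ in its block, $a_2(f)$ also occurs in weight $k'$. Then
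\begin{equation}\label{reduce}
N(k,k')\leq D\cdot\#\{n\text{ exceptional}\}+O(W).
\end{equation}

For such an $f$, the polynomial $X^2-a_2(f)X+2^{k'-1}$ has a root $\alpha'$ with $v(\alpha')=v(\alpha)$, and
\begin{equation}\label{close}
v(\alpha'/\alpha-1)\geq k-1-2v(\alpha)\geq k/6.
\end{equation}
By Proposition~\ref{blocks}, $\alpha'$ lies in the block at $n+l$ in weight $k'$, for some $l=O(D)$. We call $l$ a \emph{shift} of $n$. As $l\equiv\nu_0'-\nu_0\pmod D$, there are $O(1)$ possible shifts.

\begin{proof}[Proof of Proposition~\ref{near}]
Take $W=(k'-k)D^{11}$. We may assume that $W\leq m/100$, since otherwise the bound is trivial. Fix a shift $l$. Choose $a\in\Z\cap\D$ with $D^4\leq h=m-2a<D^4+2D$, and put $h'=m'-2(a+l)$, so that $h-O(D)\leq h'\leq W$. We apply Proposition~\ref{pole} to $a$ in weight $k$ and to $a+l$ in weight $k'$, with intervals $I$ and $I'$.

The polynomials $Q_I(\nu;x)$ and $Q'_{I'}(\nu+l;x)$ are then defined on a common domain $\Omega$ as in Lemma~\ref{zeros}, with $\ell=\ell_a=2h-D^2$. The other holes come from $\Omega_I$ and $\Omega'_{I'}$. In each weight the numbers $m-2a$ attached to the holes are $2D$ apart and of size at least $D/2$, so the sum in \eqref{sparse} is $O(\Lambda/D)$. Thus \eqref{sparse} holds.

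The function $\lambda(\nu)=g'(\nu+l)/g(\nu)$ is rational. Write it as $\lambda_1/\lambda_2$, where $\lambda_1,\lambda_2\in\Z[\nu]$ are products of $O(k'-k+D)$ factors, each linear or equal to $2$. No factor vanishes at $a$ or at an exceptional $n$, and the value at $n$ agrees with our convention for $g(n)$ and $g'(n+l)$. Define
$$\Phi(\nu)=\prod_{x_0,x_1}(\lambda_2x_0-\lambda_1x_1),$$
where $x_0$ and $x_1$ run over the roots of $Q_I(\nu;x)$ and $Q'_{I'}(\nu+l;x)$. This resultant is analytic and bounded by $1$ on $\Omega$. If $n$ is exceptional with shift $l$, then \eqref{close} and Proposition~\ref{blocks} give
\begin{equation}\label{small}
v(\Phi(n))\geq W/(20D).
\end{equation}

We now look for a point where $\Phi$ is not small. Put $z_0=G_h(\nu)$ and $z_1=G'_{h'}(\nu+l)$. The reflection formula for $\Gamma$ shows that, for complex $\nu$,
$$g(\nu)g(m-\nu)=\pm2^k\,\frac{\sin^2(2\pi\nu)\cos^2(\pi\nu)}{\sin^2(3\pi\nu)}.$$
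Dividing the corresponding identity for $g'(\nu+l)$ by this one, we obtain an identity of rational functions:
\begin{equation}\label{key}
\frac{\lambda(\nu)^2z_1}{z_0}=\pm2^{k'-k}\frac{\lambda(\nu)}{\lambda(2a-\nu)}.
\end{equation}
This is how the pole detects the weight.

Let $v(\nu-a)=\ell-1$. Then $v(z_0)=2D^2+O(\Lambda)$ and $v(z_1)\geq2D^2-O(D)$. By Proposition~\ref{pole}, we have $x_i/X_i\equiv1-z_i/X_i^2\pmod{2^{3D^2}}$, with $X_0,X_1$ in finite sets that do not depend on $\nu$. Therefore
$$\frac{x_0}{\lambda x_1}=c\,(1-\xi),\qquad c=\frac{X_0}{\lambda(a)X_1},\qquad\xi\equiv\frac{z_0}{X_0^2}-\frac{z_1}{X_1^2}\pmod{2^{3D^2}}.$$
If $v(c)\neq0$, then $v(c(1-\xi)-1)\leq0$. If $v(c)=0$, then \eqref{key} gives $v(z_1/X_1^2)=v(z_0/X_0^2)+k'-k$. In this case $\xi$ has the same leading term as $z_0/X_0^2$, and hence as a constant multiple of $(\nu-a)^{-2}$. It follows that
\begin{equation}\label{generic}
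v(c(1-\xi)-1)\leq v(\xi)\leq3D^2,
\end{equation}
unless $(\nu-a)/2^{\ell-1}$ lies in one of finitely many residue classes.

The residue field of $\C_2$ is infinite, so some $\nu=\omega$ avoids these classes for all $X_0,X_1$. Each of the $D^2$ factors of $\Phi(\omega)$ then has valuation at most $v(\lambda_1x_1)+3D^2\ll(k'-k)D^2$. In view of \eqref{small}, Lemma~\ref{zeros} applies with $T\ll(k'-k)D^4$ and $\ell\ll D^4$. So there are $O((k'-k)D^8)$ exceptional integers, and \eqref{reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite{Che}, a $2$-adic overconvergent form of tame level one and weight $k$ which is an eigenvector of $U_2$, with eigenvalue $\alpha\neq0$ and $\alpha^2\neq2^{k-2}$, is an eigenvector of all Hecke operators. Suppose that $f,f'$ have weight $k$ and the same $a_2$, and let $\alpha$ be a root of $X^2-a_2X+2^{k-1}$. By Deligne's bound, its complex absolute value is $2^{(k-1)/2}$. Applying Chenevier's result to the sum of the $\alpha$-stabilizations of $f$ and $f'$, we get $f=f'$. Thus $T_2$ has simple eigenvalues in each weight.

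It follows from this and Proposition~\ref{near} that only $(\log k)^{O(1)}$ eigenforms $f$ of weight $k$ share $a_2$ with another eigenform of weight in $[k-2\log_2k,k]$. If $a_2(f)$ occurs in a still smaller weight, then Deligne's bound places $a_2(f)/2^{(k-1)/2}$ in $[-2/k,2/k]$. By Murty and Sinha \cite[Theorem 2]{MS}, the proportion of normalized eigenvalues in any interval is its measure under a fixed bounded density, plus $O(1/\log k)$ uniformly. So this happens for $O(k/\log k)$ eigenforms.
\end{proof}

\section{Repeated eigenvalues in distant weights}

When $k'-k$ is large, the degree of $\lambda$ is too high for the preceding argument. We get around this by comparing two coincidences that are close to each other. Since $D\ll(\log k')^4$, the next result and Proposition~\ref{near} together prove Theorem~\ref{gcd}.

\begin{proposition}
We have $N(k,k')\ll k^{3/4}D^{27}$.
\end{proposition}

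\begin{proof}
Put $H=\lceil k^{1/4}\rceil D^4$ and $W=H^2D^8$. We may assume that $W\leq m/100$ and, by Proposition~\ref{near}, that $m'-m>10W$. Choose $a\in\Z\cap\D$ with
$$D^4\leq h=m-2a\leq20H,\qquad|a-m'/3|>2H.$$
Fix shifts $l,l_1$ and a multiple $b$ of $D$ with $D^2\leq b\leq H$. We will count the $n$ for which $n$ and $n-b$ are exceptional with shifts $l$ and $l_1$.

Let $x_0,x_1,x_2,x_3$ run over the roots of
$$Q_I(\nu;x),\qquad Q'_{I'}(\nu+l;x),\qquad Q_{I_2}(\nu-b;x),\qquad Q'_{I'}(\nu-b+l_1;x),$$
where $I=[-W,W+h]$, $I_2=[-W,W+h+2b]$ and $I'=[-W,W+D]$. Proposition~\ref{pole} applies to the first and third polynomials. The other two have no hole at $\nu=a$, because $m'-m>10W$. As before, all four are defined on a domain satisfying \eqref{sparse}, with $\ell=\ell_a=2h-D^2$. Put
$$\lambda=\frac{\lambda_1}{\lambda_2}=\frac{g'(\nu+l)}{g'(\nu-b+l_1)}\cdot\frac{g(\nu-b)}{g(\nu)},\qquad
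\Phi(\nu)=\prod(\lambda_2x_0x_3-\lambda_1x_1x_2).$$
Now $\lambda$ is a product of $O(H)$ values of $\gamma^{\pm1}$ and $(\gamma')^{\pm1}$, so $\lambda_1,\lambda_2\in\Z[\nu]$ have $O(H)$ factors. Applying \eqref{close} at $n$ and at $n-b$, we see that \eqref{small} holds for every $n$ being counted.

By the choice of $a$, no linear factor of $\lambda_1$, $\lambda_2$, $G'_D(\nu+l)$ or $G'_D(\nu-b+l_1)$ vanishes at $a$. Let $v(\nu-a)=\ell-1$. Then all four roots have valuation $O(D)$. The second and fourth polynomials have coefficients bounded by $1$ on the disc $v(\nu-a)\geq D$, so $x_1$ and $x_3$ are congruent modulo $2^{4D^2}$ to roots of these polynomials at $a$. The root $x_2$ also lies in a fixed finite set modulo $2^{4D^2}$, since the number $z$ attached to it by Proposition~\ref{pole} has valuation greater than $8b\geq8D^2$. Hence
$$\frac{x_0x_3}{\lambda x_1x_2}=c\,(1-\xi),\qquad\xi\equiv\frac{G_h(\nu)}{X_0^2}\pmod{2^{3D^2}},$$
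with $c$ and $X_0$ in finite sets independent of $\nu$. As in the proof of Proposition~\ref{near}, there is a point $\omega$ on this circle where \eqref{generic} holds for all $c$ and $X_0$. There $v(\Phi(\omega))\ll D^4\cdot H\Lambda$.

Lemma~\ref{zeros} now applies with $T\ll HD^5$ and $\ell\ll H$, and it leaves $O(H^2D^5)$ values of $n$. Summing over $b,l,l_1$, we find $O(H^3D^4)$ pairs of exceptional integers whose difference lies in $[D^2,H]$.

Finally, list the exceptional integers in increasing order and keep every $D$th one. Consecutive terms of this list differ by at least $D^2$, and at most $k/H$ of the differences exceed $H$. So there are $O(D(k/H+H^3D^4))$ exceptional integers, and the proposition follows from \eqref{reduce}.
\end{proof}

\end{document}
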